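\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Mb}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Symbols and universal Hopf cyclic Chern classes}
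\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Moscovici and Rangipour which identifies the Hopf cyclic cohomology of $\Kc_n$ with that of the pair $(\Hc_n,\gl_n)$, and its periodic version with the truncated ring of Chern classes. Both cohomologies are computed on their defining Hochschild complexes, regarded as complexes of functions on a monoid of jets. The argument also yields a closed formula for Hochschild representatives of the classes in every codimension.
\end{abstract}

\section*{Introduction}

The Hopf algebra $\Hc_n$ of Connes and Moscovici~\cite{CM98} describes the transverse geometry of foliations at the level of the frame bundle. In~\cite{MR15} Moscovici and Rangipour introduced a companion $\Kc_n$ which operates on the base. Their main result \cite[Theorems 3.2 and 3.3]{MR15} has two parts. A natural map $\kappa$ identifies the Hochschild and the Hopf cyclic cohomology of $\Kc_n$ with those of the pair $(\Hc_n,\gl_n)$, and the periodic cohomology is isomorphic to the truncated polynomial ring $P_{2n}[c_1,\dots,c_n]$.
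\smallskip

The proof in~\cite{MR15} factors $\Kc_n$ twice as a bicrossed product and passes to the associated bicomplexes. It then applies a van Est theorem of Rangipour and S\"utl\"u~\cite{RS}, and ends by quoting the computation for the pair. The latter, in \cite[Theorem 3.25]{MR09} as amended in \cite[\S4.3]{MR11}, rests on bicocyclic modules and invariant theory. The Chern classes of the pair are treated by simplicial de Rham methods in~\cite{M14}. The more recent note~\cite{M22} contains a short computation for the Hopf algebra of algebraic forms on $\GL_n$, but takes the cohomology of the pair from the earlier papers.
\smallskip

The purpose of this paper is to prove both parts without bicrossed products, bicocyclic modules, van Est theorems or the fundamental theorems of invariant theory. The cohomology of the pair is computed along the way. Besides the definitions of the two cocyclic modules and the monomial basis of $\Hc_n$, we use four textbook facts: complete reducibility for $\GL_n$, uniqueness of injective resolutions, the Koszul computation for a polynomial algebra, and Connes' exact sequence. The cohomology is read off from one polynomial identity, \eqref{key}, which remains valid for singular matrices.
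\smallskip

Several ingredients have antecedents. For the pair, the concentration of Hochschild cohomology in degree $n$ and a basis indexed by partitions are due to~\cite{MR09,MR11}. Evaluation of operators at a base point is used in the proof of \cite[Proposition 1.3]{MR09}. Playing homogeneity against antisymmetry is the idea of Gelfand and Fuks~\cite{GF}, which we carry out in the classical symbolic notation (cf.~\cite{Weyl}). The argument of \S\ref{S2} is a coalgebra analogue of the reduction modulo a separable subalgebra \cite[1.2.13]{Loday}, and the filtration in \S\ref{S3} is familiar from the cohomology of unipotent groups \cite[I.9]{Jantzen}.
\smallskip

In \S\ref{S1} we rewrite the two complexes in terms of functions on jets, whereupon $\kappa$ becomes a restriction map. In \S\ref{S2} we show that it is a quasi-isomorphism. The cohomology is computed in \S\ref{S3}, which completes the proof of the main result, Theorem~\ref{main}. As a complement, \S\ref{S4} gives the explicit representatives. The separate construction of cyclic cocycles through the Dupont and Bott complexes \cite[\S\S4--5]{MR15} is neither used nor reproved here.

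\tableofcontents

\section{The Hopf algebra $\Kc_n$ and its symbols}\label{S1}

Let $n\ge1$ and let $\Gb$ be the discrete group of orientation preserving diffeomorphisms of $\Rb^n$. The algebra $C_c^\infty(\Rb^n)\rtimes\Gb$ is spanned by monomials $fU^*_\phi$, with
\[
fU^*_\phi\cdot hU^*_\psi=f\,(h\circ\phi)\,U^*_{\psi\circ\phi}.
\]
The Hopf algebra $\Kc_n$ is generated by the operators $X_k$, $\sigma^i_j$, $\sigma^{-1}$ which replace the coefficient $f$ of $fU_\phi^*$ by $\partial_kf$, $(\partial_j\phi^i)f$, $(\det\phi')^{-1}f$, respectively. Its coproduct is given by the Leibniz rule $k(ab)=k_{(1)}(a)\,k_{(2)}(b)$. The cocyclic module defining $HC^\bullet(\Kc_n;{}^{\sigma^{-1}}\Cb)$ has as Hochschild complex $C^q(\Kc_n)=\Kc_n^{\ot q}$, with
\begin{equation}\label{b}
bc=1\ot c+\sum_{i=1}^q(-1)^i\Delta_i c+(-1)^{q+1}c\ot\sigma^{-1},
\end{equation}
where $\Delta_i$ is the coproduct in the $i$th factor.

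The Hopf algebra $\Hc_n$ is defined in the same manner on the frame bundle, with coordinates $(x,y)$. It is generated by the horizontal fields $X_k=\sum_\mu y^\mu_k\partial_\mu$, the fundamental vertical fields $Y\in\gl_n$, and commuting multiplication operators $\delta^i_J$, $|J|\ge2$. When $\phi(0)=0$, the function by which $\delta^i_J$ multiplies the coefficient of $U^*_\phi$ takes at $(0,y)$ the value $\eta^i_J(y^{-1}\circ\phi\circ y)$, where
\[
\eta^i_{jk\ell_1\dots\ell_r}(\phi)=\partial_{\ell_1}\cdots\partial_{\ell_r}\big((\phi')^{-1}\partial_k\phi'\big)^i_j\,(0).
\]
The ordered monomials $\delta^AX^IY^B$, with $\delta^A$ a monomial in the $\delta^i_J$ having $J$ nondecreasing, form a basis of $\Hc_n$ \cite[Proposition 1.3]{MR09}. Thus the $\delta^AX^I$ give a basis of the quotient coalgebra $\Qc_n=\Hc_n/\Hc_n\gl_n$. The cocyclic module defining $HC^\bullet(\Hc_n,\gl_n;\Cb_\delta)$ has as Hochschild complex \cite[\S5]{CM05}
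\[
C^q(\Hc_n,\gl_n)=\Cb_\delta\ot_{\Uc(\gl_n)}\Qc_n^{\ot q}.
\]
Here $\gl_n$ acts on $\Cb_\delta$ by the trace and on $\Qc_n^{\ot q}$ diagonally by left multiplication, and $b$ is given by \eqref{b} with $1$ in place of $\sigma^{-1}$.
\smallskip

Let $\Mb$ be the set of pairs $m=(f,\phi)$, with $f\in\Cb[[x^1,\dots,x^n]]$ and $\phi$ an invertible formal map of $(\Cb^n,0)$ to itself. It is a monoid with unit $e=(1,\Id)$ under
\begin{equation}\label{law}
(f,\phi)(h,\psi)=\big(f\,(h\circ\phi),\ \psi\circ\phi\big).
\end{equation}
Let $\Mb_1$ be the submonoid defined by $\phi'(0)=\Id$. We embed $\GL_n=\GL_n(\Cb)$ in $\Mb$ by the homomorphism $g\mapsto(1,g^{-1})$, so that
\begin{equation}\label{twoside}
g_0^{-1}(f,\phi)\,g_1=(f\circ g_0,\ g_1^{-1}\circ\phi\circ g_0),\qquad g_0,g_1\in\GL_n .
\end{equation}

Call a function of $(f_1,\phi_1),\dots,(f_q,\phi_q)$ \emph{regular} if it is linear in each $f_i$ and polynomial in the $\det\phi_i'(0)^{-1}$ and in finitely many Taylor coefficients of the $f_i,\phi_i$. The regular functions on $\Mb^q$ and on $\Mb_1^q$ form the spaces $\Rc(\Mb^q)=\Rc(\Mb)^{\ot q}$ and $\Rc(\Mb_1^q)=\Rc(\Mb_1)^{\ot q}$. Both $\Rc(\Mb)$ and $\Rc(\Mb_1)$ are coalgebras, with $\Delta c(m,m')=c(mm')$. The group $\GL_n$ acts rationally on the second by $(g\cdot c)(m)=c(g^{-1}mg)$.

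\begin{lemma}\label{symbols}
Evaluation at the origin gives isomorphisms of coalgebras $\Kc_n\cong\Rc(\Mb)$ and $\Qc_n\cong\Rc(\Mb_1)$, the second of which is $\gl_n$-equivariant.
\end{lemma}

\begin{proof}
Iterated commutators of the $X_k$ with $\sigma^i_j$ give the operators $\sigma^i_J$ of multiplication by $\partial_J\phi^i$. Hence $\Kc_n$ consists of the finite sums $k=\sum_Ia_I(\sigma^i_J,\sigma^{-1})X^I$ with polynomial $a_I$. If $\phi(0)=0$, the coefficient of $k(fU^*_\phi)$ takes at $0$ the value
\[
\hat k(f,\phi)=\sum_Ia_I\big(\partial_J\phi^i(0),\det\phi'(0)^{-1}\big)\,\partial^If(0).
\]
Every real finite jet with positive Jacobian comes from an element of $\Gb$, as one sees by cutting off its nonlinear part in a small ball. These jets are Zariski dense, so $k$ determines its \emph{symbol} $\hat k\in\Rc(\Mb)$. The formula shows that $k\mapsto\hat k$ is bijective. The Leibniz rule at $0$ shows that it preserves coproducts.

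Now let $\phi$ be tangent to the identity at $0$, and regard $f$ as a function on the frame bundle; supports do not matter, the operators being local. For $h\in\Hc_n$ the coefficient of $h(fU^*_\phi)$ takes at $(0,y)$ the value
\begin{equation}\label{frame}
\hat h(f\circ y,\ y^{-1}\circ\phi\circ y),
\end{equation}
where $\hat h(f,\phi)=\eta^A(\phi)\,\partial^If(0)$ for $h=\delta^AX^I$, and $\hat h=0$ for $h\in\Hc_n\gl_n$. On $\Mb_1$ the function $\eta^i_J$ equals $\partial_J\phi^i(0)$ plus a polynomial in derivatives of lower order. So $h\mapsto\hat h$ carries the basis of $\Qc_n$ to a basis of $\Rc(\Mb_1)$. It preserves coproducts by the Leibniz rule at the frame $(0,\Id)$, which $\phi$ fixes. Differentiating \eqref{frame} at $y=\Id$ gives the equivariance.
\end{proof}

From now on we identify operators with their symbols. The elements $1$ and $\sigma^{-1}$ of $\Kc_n$ become the multiplicative functions
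\[
\one(f,\phi)=f(0),\qquad \chi(f,\phi)=f(0)\det\phi'(0)^{-1}.
\]
They agree on $\Mb_1$, while $\one(g)=1$ and $\chi(g)=\det g$ on $\GL_n$. Restriction from $\Mb$ to $\Mb_1$ is a coalgebra map $\Kc_n\to\Qc_n$, and therefore defines a chain map
\[
\kappa:C^\bullet(\Kc_n)\longrightarrow C^\bullet(\Hc_n,\gl_n).
\]

Rational representations of $\GL_n$, and of its powers, are completely reducible. Consequently the functor
\[
E\mapsto E^{\det}=\{w\in E\mid g\cdot w=(\det g)\,w\ \text{ for all } g\in\GL_n\}
\]
is exact on them, and the natural map $E^{\det}\to\Cb_\delta\ot_{\Uc(\gl_n)}E$ is bijective. We may thus identify the relative complex with
\begin{equation}\label{D}
D^\bullet=\Rc(\Mb_1^\bullet)^{\det}.
\end{equation}

\section{Comparison with the pair $(\Hc_n,\gl_n)$}\label{S2}

We first locate a copy of the relative complex inside $C^\bullet(\Kc_n)$. Call a cochain $c\in\Rc(\Mb^q)$ \emph{balanced} if, for all $g_0,\dots,g_q\in\GL_n$,
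\begin{equation}\label{bal}
c(g_0^{-1}m_1g_1,\dots,g_{q-1}^{-1}m_qg_q)=(\det g_q)\,c(m_1,\dots,m_q).
\end{equation}
Each term of \eqref{b} preserves this condition, so the balanced cochains form a subcomplex $C^\bullet_{\rm bal}$.

\begin{lemma}\label{restr}
Restriction to $\Mb_1$ is an isomorphism of complexes $C^\bullet_{\rm bal}\to D^\bullet$.
\end{lemma}

\begin{proof}
Taking all $g_i$ equal in \eqref{bal} shows that the restriction lies in $D^q$. By \eqref{twoside}, the choice $g_0=\Id$, $g_i=\phi_i'(0)\cdots\phi_1'(0)$ moves a given point of $\Mb^q$ into $\Mb_1^q$. With this choice, \eqref{bal} expresses $c$ in terms of its restriction.

Conversely, the same expression extends any element of $D^q$ to a regular function on $\Mb^q$. The extension is balanced, because $(g_0,\dots,g_q)$ can move a point of $\Mb_1^q$ into $\Mb_1^q$ only if $g_0=\dots=g_q$, and in that case \eqref{bal} is the condition defining $D^q$.
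\end{proof}

\begin{proposition}\label{compare}
The inclusion $C^\bullet_{\rm bal}\subset C^\bullet(\Kc_n)$ and the map $\kappa$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
Consider the cobar resolution $\Ic^q=\Rc(\Mb^{q+1})$, $q\ge0$, with differential
\begin{align*}
(\partial c)(m_0,\dots,m_{q+1})={}&\sum_{i=0}^q(-1)^ic(m_0,\dots,m_im_{i+1},\dots,m_{q+1})\\
&+(-1)^{q+1}c(m_0,\dots,m_q)\,\chi(m_{q+1}).
\end{align*}
The kernel in degree $0$ is $\Cb\chi$, and $sc=c(e,\,\cdot\,,\dots,\cdot\,)$ is a contracting homotopy in positive degrees. The coproduct in the variable $m_0$ makes $\Ic^\bullet$ a complex of left $\Kc_n$-comodules, which are cofree and hence injective.

The group $\GL_n^{q+1}$ acts rationally on $\Ic^q$ by the comodule automorphisms
\[
c\longmapsto(\det g_q)^{-1}\,c(m_0g_0,\ g_0^{-1}m_1g_1,\ \dots,\ g_{q-1}^{-1}m_qg_q).
\]
The canonical projection onto the space $\Jc^q$ of invariants commutes with equivariant maps, in particular with the coaction. So $\Jc^q$ is a direct summand of the comodule $\Ic^q$, and is injective too. The formulas show that $\Jc^\bullet$ contains $\chi$ and is stable under $\partial$ and $s$. Thus $\Jc^\bullet\subset\Ic^\bullet$ are two injective resolutions of $\Cb\chi$, and the inclusion is a homotopy equivalence of complexes of comodules.

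It remains a homotopy equivalence on passing to coinvariant elements, which are those of the form $\one\ot c$. One has $\partial(\one\ot c)=\one\ot bc$, and $\one\ot c\in\Jc^q$ exactly when $c$ is balanced. This proves the first assertion. The second follows, since $\kappa$ restricts to an isomorphism on $C^\bullet_{\rm bal}$ by Lemma~\ref{restr}.
\end{proof}

\section{Hochschild and Hopf cyclic cohomology of $\Kc_n$}\label{S3}

It remains to compute the cohomology of $D^\bullet$. Write the elements of $\Mb_1$ as $(f,\Id+\xi)$ and put $\alpha^i_J=\partial_J\xi^i(0)$ for $|J|\ge2$. Let $T_1$ be the span of the $X_k$, which is dual to the space of linear functions on $\Cb^n$. For $k\ge2$ let $T_k$ be the span of the $\alpha^i_J$ with $|J|=k$, which is dual to the space of homogeneous polynomial maps $\Cb^n\to\Cb^n$ of degree $k$. Sending the monomial $\alpha^AX^I$ to the function $\alpha^A(\xi)\,\partial^If(0)$ gives an isomorphism of $\GL_n$-modules
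\begin{equation}\label{sym}
\Sym(W)\cong\Rc(\Mb_1),\qquad W=\bigoplus_{k\ge1}T_k .
\end{equation}

We begin by finding the semi-invariant tensors on $W$. Let $w\in T_{k_1}\ot\cdots\ot T_{k_q}$. Evaluate its $i$th factor on a linear function $\ell_i$ if $k_i=1$, and on the map $x\mapsto\ell_i(x)^{k_i}v_i/k_i!$, with $v_i\in\Cb^n$, if $k_i\ge2$. By polarization, this identifies such tensors with the polynomials $w(\ell;v)$ which are homogeneous of degree $k_i$ in $\ell_i$ and linear in each $v_i$. We treat the $\ell_i$ as rows and the $v_i$ as columns. Then $(g\cdot w)(\ell;v)=w(\ell g;g^{-1}v)$, so that $w$ lies in $(W^{\ot q})^{\det}$ if and only if
\begin{equation}\label{key}
w(\ell g;v)=(\det g)\;w(\ell;gv).
\end{equation}
Both sides are polynomial in $g$. Hence \eqref{key} then holds for \emph{all} $n\times n$ matrices $g$.

\begin{lemma}\label{vanish}
One has $(W^{\ot q})^{\det}=0$ for $q\ne n$, and $(W^{\ot n})^{\det}\subset(T_1\oplus T_2)^{\ot n}$.
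\end{lemma}

\begin{proof}
Let $w\in T_{k_1}\ot\cdots\ot T_{k_q}$ satisfy \eqref{key}. If $q<n$, any given $\ell_1,\dots,\ell_q$ vanish on a common line. A projection $g$ with this line as kernel has $\ell g=\ell$ and $\det g=0$. Hence $w=0$.

On the other hand, a scalar $t$ acts on $T_1$ by $t$, on $T_k$ by $t^{k-1}$ for $k\ge2$, and on $w$ by $t^n$. So $w\ne0$ forces $q\le n$, with equality only if all $k_i\le2$.
\end{proof}

Realize the $c_j$ as polynomials of an $n\times n$ matrix by $\det(1+tA)=\sum c_j(A)t^j$. Let $\Pc^p\subset\Cb[c_1,\dots,c_n]$ be the part of degree $p$ in $A$, so that as a vector space
\[
P_{2n}[c_1,\dots,c_n]=\Pc^0\oplus\dots\oplus\Pc^n .
\]
By Newton's identities, for $p\le n$ the products $s_\lambda(A)=\prod_j\tr(A^{\lambda_j})$, with $\lambda$ a partition of $p$, form a basis of $\Pc^p$. We use the same letter for $P\in\Pc^p$ and for its symmetric $p$-linear polarization. Define $w_P\in T_2^{\ot p}\ot T_1^{\ot(n-p)}$ by
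\begin{equation}\label{wP}
w_P(\ell;v)=(\det\ell)\;P(v_1\ell_1,\dots,v_p\ell_p),
\end{equation}
where $\ell$ is the matrix with rows $\ell_1,\dots,\ell_n$. Since $P$ is invariant under conjugation, $w_P$ satisfies \eqref{key}.

\begin{lemma}\label{top}
Sending $P$ to the image of $w_P$ in $\wedge^nW$ defines an isomorphism $P_{2n}[c_1,\dots,c_n]\to(\wedge^nW)^{\det}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{vanish} the target is $\bigoplus_{p=0}^n(\wedge^pT_2\ot\wedge^{n-p}T_1)^{\det}$. We identify its $p$th summand with the space of solutions $w\in T_2^{\ot p}\ot T_1^{\ot(n-p)}$ of \eqref{key} which alternate in the first $p$ and in the last $n-p$ factors. The $w_P$ are such solutions.

Let $w$ be any of them. Denote by $e_j$ the standard basis and by $x=(x^1,\dots,x^n)$ the coordinate functions. For $g={\rm diag}(t_1,\dots,t_n)$, identity \eqref{key} gives
\[
(t_1\cdots t_p-t_{j_1}\cdots t_{j_p})\;w(x;e_{j_1},\dots,e_{j_p})=0 .
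\]
So this value of $w$ vanishes unless $j_a=\pi(a)$ for a permutation $\pi\in S_p$, in which case we call it $u(\pi)$. Next, apply \eqref{key} at $x$, taking for $g$ the matrix $\ell$:
\begin{equation}\label{classf}
w(\ell;v)=(\det\ell)\;w(x;\ell v)=(\det\ell)\sum_{\pi\in S_p}u(\pi)\prod_{a=1}^p\ell_{\pi(a)}(v_a).
\end{equation}
As $w$ and $\det\ell$ both alternate in the pairs $(\ell_a,v_a)$, $a\le p$, the sum is symmetric in them. Permuting these pairs conjugates $\pi$. The products in \eqref{classf} are linearly independent, as one sees by taking $\ell=x$ and $v_a=e_{\pi(a)}$. Hence $u$ is a class function.

Finally, $\prod_a\ell_{\pi(a)}(v_a)$ is obtained by multiplying the matrices $v_a\ell_a$ along each cycle of $\pi$ and taking the product of the traces. Its average over the permutations of cycle type $\lambda$ is therefore $s_\lambda(v_1\ell_1,\dots,v_p\ell_p)$. Thus $w_{s_\lambda}$ corresponds to a nonzero multiple of the characteristic function of that conjugacy class, and the $w_{s_\lambda}$ form a basis of the $p$th summand.
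\end{proof}

We now recall the Koszul computation in its coalgebra form \cite[\S XVIII.7]{Kassel}. Give $\Sym(W)$ the usual coproduct, for which $W$ is primitive, and let $b_0$ be the coboundary \eqref{b} on $\Sym(W)^{\ot\bullet}$, with $1$ at both ends. Then each element of $W^{\ot q}$ is a cocycle whose class depends only on its image in $\wedge^qW$, and this defines an isomorphism
\begin{equation}\label{koszul}
\wedge^qW\cong H^q\big(\Sym(W)^{\ot\bullet},b_0\big).
\end{equation}
In finite dimension this is the formula ${\rm Ext}^\bullet_{\Sym(W^*)}(\Cb,\Cb)=\wedge^\bullet W$. The general case follows by taking the union over finite-dimensional subspaces.

\begin{proposition}\label{hoch}
One has $H^q(D)=0$ for $q\ne n$. The $w_P$ are cocycles, and $P\mapsto[w_P]$ is an isomorphism $P_{2n}[c_1,\dots,c_n]\to H^n(D)$.
\end{proposition}

\begin{proof}
The total degree in the variables $\alpha^i_J$ is a $\GL_n$-stable grading of $\Rc(\Mb_1^q)$. Let $F^rD^q$ be the part of $D^q$ of degree at least $r$. Scalar matrices act on every variable with positive weight and on $D^q$ with weight $n$, so $F^{n+1}D=0$.

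On $\Mb_1$ the product \eqref{law} has the form
\[
(f,\Id+\xi)(h,\Id+\zeta)=(fh+\cdots,\ \Id+\xi+\zeta+\cdots).
\]
The omitted terms have degree at least $1$ in the coefficients of $\xi,\zeta$ in the first component, and at least $2$ in the second. Hence $b$ preserves the filtration, and the differential of $\gr D$ is the one attached to the commutative law $(fh,\Id+\xi+\zeta)$. Under \eqref{sym} this is $b_0$. By \eqref{koszul} and the exactness of $E\mapsto E^{\det}$,
\[
H^q(\gr D)=(\wedge^qW)^{\det}.
\]

The omitted terms affect neither the $1$-jet of the first component nor the $2$-jet of the second. So $T_1\oplus T_2$ is primitive for the actual coproduct of $\Rc(\Mb_1)$, and $bw_P=0$. The span $Z\subset D^n$ of the $w_P$ is thus a subcomplex of $D$. It is graded, because $w_P$ has degree $p$ in the $\alpha^i_J$ for $P\in\Pc^p$. Lemmas~\ref{vanish} and~\ref{top} show that $Z\cong P_{2n}[c_1,\dots,c_n]$ and that $\gr Z\to\gr D$ is a quasi-isomorphism. The filtration being finite, the five lemma gives the same for $Z\to D$.
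\end{proof}

\begin{theorem}[Moscovici--Rangipour]\label{main}
The map $\kappa$ is a quasi-isomorphism of Hochschild complexes. It determines isomorphisms, compatible with the periodicity operator,
\[
HC^q(\Kc_n;{}^{\sigma^{-1}}\Cb)\cong HC^q(\Hc_n,\gl_n;\Cb_\delta),\qquad q\ge0 .
\]
These spaces are isomorphic to $P_{2n}[c_1,\dots,c_n]$ for $q=n,n+2,n+4,\dots$ and vanish for all other $q$. In particular
\[
HP^\bullet(\Kc_n;{}^{\sigma^{-1}}\Cb)\cong HP^\bullet(\Hc_n,\gl_n;\Cb_\delta)\cong P_{2n}[c_1,\dots,c_n],
\]
all classes having the parity of $n$.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{compare}. By Proposition~\ref{hoch}, both cocyclic modules then have $HH^n\cong P_{2n}[c_1,\dots,c_n]$ and $HH^q=0$ for $q\ne n$. For either of them consider Connes' exact sequence \cite[Chapter 2]{Loday}
\[
HH^{q-1}\xrightarrow{B}HC^{q-2}\xrightarrow{S}HC^q\xrightarrow{I}HH^q\xrightarrow{B}HC^{q-1}.
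\]
For $q\ne n$ the map $S$ is onto. Since $HC$ vanishes in negative degrees, it follows that $HC^q=0$ if $q<n$ or if $q-n$ is odd. Therefore $I:HC^n\to HH^n$ is bijective. For $q\ge n+2$ both Hochschild terms vanish, and $S$ is bijective. Thus $S^jI^{-1}$ identifies $HH^n$ with $HC^{n+2j}$ for every $j\ge0$, and transports to $HC^{n+2j}$ the isomorphism induced by $\kappa$. Periodic cohomology is the direct limit under $S$.
\end{proof}

\begin{remark}\rm
Restriction to $\Mb_1$ keeps the factors $X^I$ and restricts their coefficients to maps tangent to the identity, so it is the map called $\kappa$ in \cite[Theorem 3.3]{MR15}. The quasi-isomorphism is stated there for the co-opposite coalgebras, with $\sigma$ in the last coface. To pass from those complexes to the present ones, reverse the order of the tensor factors and multiply each factor in $\Kc_n$ on the left by $\sigma^{-1}$. This identifies the coboundaries up to a sign depending on the degree. It commutes with $\kappa$, because $\kappa(\sigma^{-1}k)=\kappa(k)$.
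\end{remark}

\section{Explicit Chern cocycles}\label{S4}

The balanced extension of $w_P$ has a simple geometric expression. Given $m_i=(f_i,\phi_i)\in\Mb$ for $1\le i\le n$, put $\rho_0=\Id$ and
\[
\rho_i=\phi_i\circ\dots\circ\phi_1,\qquad F_i=f_i\circ\rho_{i-1},\qquad
\omega_i=(\rho_i')^{-1}d\rho_i'-(\rho_{i-1}')^{-1}d\rho_{i-1}' .
\]
The matrix of $1$-forms $\omega_i$ is the difference of the pull-backs of the flat connection by $\rho_i$ and $\rho_{i-1}$. Let $\varpi=dx^1\wedge\dots\wedge dx^n$. For $P\in\Pc^p$, $p\le n$, define $C_P\in\Kc_n^{\ot n}$ by the following equality of $n$-forms at $x=0$:
\begin{equation}\label{CP}
C_P(m_1,\dots,m_n)\,\rho_n^*\varpi=F_1\cdots F_p\;P(\omega_1,\dots,\omega_p)\wedge dF_{p+1}\wedge\dots\wedge dF_n .
\end{equation}

\begin{proposition}
Each $C_P$ is a Hochschild cocycle, and its class lifts uniquely to $HC^n(\Kc_n;{}^{\sigma^{-1}}\Cb)$. As $P$ runs over the monomials $c_{j_1}\cdots c_{j_r}$ with $j_1+\dots+j_r\le n$, these lifts give a basis of $HP^\bullet(\Kc_n;{}^{\sigma^{-1}}\Cb)$.
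\end{proposition}

\begin{proof}
The substitution in \eqref{bal} replaces $\rho_i$ by $g_i^{-1}\circ\rho_i\circ g_0$, $F_i$ by $g_0^*F_i$, and $\omega_i$ by $g_0^{-1}(g_0^*\omega_i)g_0$. At the origin it multiplies the right hand side of \eqref{CP} by $\det g_0$, and $\rho_n^*\varpi$ by $\det g_0/\det g_n$. Hence $C_P$ is balanced.

On $\Mb_1^n$ one has $F_i=f_i$, $dF_i=df_i$ and $\omega_i=d\xi_i'$ at $x=0$. The restriction of $C_P$ therefore lies in $T_2^{\ot p}\ot T_1^{\ot(n-p)}$. For $\xi_i=\ell_i^2v_i/2$ one has $d\xi_i'=(v_i\ell_i)\,d\ell_i$, so by \eqref{wP} this restriction is $w_P$. The assertions now follow from Lemma~\ref{restr}, Propositions~\ref{compare} and~\ref{hoch}, and the bijectivity of $I$ and $S$ established in the proof of Theorem~\ref{main}.
\end{proof}

For $n=1$, formula \eqref{CP} gives $f'(0)/\phi'(0)$ when $P=1$, and $f(0)\phi''(0)/\phi'(0)^2$ when $P=c_1$. These are the symbols of $\sigma^{-1}X_1$ and $\sigma^{-2}\sigma^1_{1,1}$, the two cocycles obtained in \cite[\S6]{MR15}.

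\end{document}
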